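\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\per}{per}

\title{Sharp Overcrowding and Deviation Probabilities\\ for Zeros of Gaussian Analytic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number $n(r)$ of zeros that the planar and hyperbolic Gaussian analytic functions have in a disk of radius $r$. We find the overcrowding probability $\P[n(r)\ge m]$ up to a factor $1+o(1)$, where earlier results concerned its logarithm. In the unit disk this is done for every value of the intensity. In the plane it is done uniformly for $m\ge(e+\eps)r^2$, and the formula fails below the threshold $e$.

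We also prove the Jancovici--Lebowitz--Manificat law for the planar zeros with sharp constants in every regime. That is, we find the asymptotics of $\log\P[\pm(n(r)-r^2)\ge x]$ for all $x\gg\sqrt r$. For $x=r^\alpha$ these were known when $\alpha>4/3$.
\end{abstract}

\section{Introduction}

\subsection{Introductory remarks}
Zeros of a Gaussian analytic function (GAF) repel each other, and so a disk very rarely holds many more or many fewer zeros than expected. When the zeros form a determinantal process, such probabilities can be computed. Krishnapur's thesis \cite{thesis} treats both the determinantal examples and the deviation problems for the remaining invariant GAFs. Its questions on realizing the invariant determinantal processes as zero sets have since been answered in \cite{K09,FGHZ}. Here we sharpen its four theorems on overcrowding and deviations (Chapters 8 and 9, published in \cite{K06}). The paper is arranged as follows.
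\begin{itemize}
\item The rest of this section states the results and lists the known facts that we use.
\item Section~\ref{sec:over} solves the two overcrowding problems, by comparing the $m$-point correlation function with that of the determinantal GAF.
\item Section~\ref{sec:dev} treats deviations that are larger than, smaller than, and comparable to the perimeter of a large disk.
\end{itemize}

\subsection{Statements of the problems}
Let $a_k$ be i.i.d.\ standard complex Gaussians. We consider two models.
\begin{itemize}
\item \textbf{Planar GAF:} $\g(z)=\sum_{k\ge0}a_kz^k/\sqrt{k!}$, on $\C$.
\item \textbf{Hyperbolic GAFs:} for $L>0$, $\f_L(z)=\sum_{k\ge0}a_k\sqrt{c_k}\,z^k$ on the unit disk $\D$, where $c_k=L(L+1)\cdots(L+k-1)/k!$.
\end{itemize}
In either case $n(r)$ is the number of zeros in $\{|z|<r\}$. We write $A\sim B$ if $A/B\to1$ and $A\ll B$ if $A/B\to0$.

\medskip\noindent\textbf{Question 1 (Peres):} How does $\P[n(r)\ge m]$ decay as $m\to\infty$?
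\medskip

For $\g$, Krishnapur showed that the probability is $\exp(-(\frac12+o(1))m^2\log m)$ when $r$ is fixed. He also found the logarithmic asymptotics for $m\asymp r^\alpha$, $\alpha>2$. For $\f_L$ his arguments give the bounds $r^{m^2+O(m\log m)}$ from below and $Ce^{-\beta(r)m^2}$ from above, and he conjectured that the first is tight. Mor Waknin \cite{MW} proved that the exponent has order $(1-r)m^2$, up to constants depending on $L$, when $r\ge\frac12$ and $m\ge\frac{C_L}{1-r}\log\frac1{1-r}$. For $L=1$ the law of $n(r)$ is known exactly \cite{PV}. We obtain the asymptotics of the probabilities themselves.

\begin{theorem}\label{thm:planar}
Consider $\g$ and fix $\eps>0$. As $m\to\infty$, uniformly for $0<r^2\le m/(e+\eps)$,
\[
\P[n(r)\ge m]\sim\P[n(r)=m]\sim\frac{r^{m(m+1)}}{1^12^2\cdots m^m}\ \prod_{k=2}^\infty\frac1{1+(k-1)(r^2/m)^k}.
\]
\end{theorem}

The infinite product tends to $1$ when $r^2\ll m$, which includes both of Krishnapur's regimes.

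\begin{theorem}\label{thm:hyp}
Consider $\f_L$, and fix $L>0$ and $0<r<1$. As $m\to\infty$,
\[
\P[n(r)\ge m]\sim\P[n(r)=m]\sim r^{m(m+1)}\prod_{k=1}^m\Big(1+\frac{L-1}k\Big)^k\ \prod_{k=1}^\infty\frac1{1-r^{2k}}.
\]
\end{theorem}

For the second problem consider $\g$, and put $P_\pm(r,x)=\P[\pm(n(r)-r^2)\ge x]$.

\medskip\noindent\textbf{Question 2 (Sodin):} How does $P_\pm(r,x)$ decay as $r\to\infty$, when $x\gg\sqrt r$?
\medskip

Following the predictions of Jancovici, Lebowitz and Manificat \cite{JLM} for Coulomb gases, Sodin conjectured that $-\log\P[|n(r)-r^2|>r^\alpha]=r^{\varphi(\alpha)+o(1)}$. Here $\varphi(\alpha)$ is $2\alpha-1$, $3\alpha-2$ and $2\alpha$ on $[\frac12,1]$, $[1,2]$ and $[2,\infty)$ respectively. After partial results in \cite{ST,K06}, Nazarov, Sodin and Volberg \cite{NSV} proved this. Ghosh and Nishry \cite{GN} found the sharp constants for $\frac43<\alpha\le2$. They proved the corresponding lower bound on the probability for $1<\alpha<2$, and suggested that it is sharp there too \cite[\S5.1.2]{GN2}. Sharp results at smaller scales were known for smooth statistics of the zeros \cite{Ts} and for determinantal processes \cite{FL}. The next two theorems cover the whole range for $n(r)$.

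\begin{theorem}\label{thm:JLM}
There is a convex function $I:(0,\infty)\to(0,\infty)$ such that, for either sign, as $r\to\infty$,
\[
-\log P_\pm(r,x)\sim
\begin{cases}
\dfrac{2\sqrt\pi}{\zeta(3/2)}\,\dfrac{x^2}{r}&\text{if }\sqrt r\ll x\ll r,\\[2ex]
I(t)\,r&\text{if }x/r\to t\in(0,\infty),\\[1ex]
\dfrac23\,\dfrac{x^3}{r^2}&\text{if }r\ll x\ll r^2.
\end{cases}
\]
Moreover, $I(t)\sim2\sqrt\pi\,t^2/\zeta(3/2)$ as $t\to0$, and $I(t)\sim\frac23t^3$ as $t\to\infty$.
\end{theorem}

The third regime, and all larger deviations, follow from one estimate. Define
\[
w_k=w_k(r)=e^{-r^2}\frac{r^{2k}}{k!},\qquad S=S(r,m)=\sum_{k\ge0}\log_+\frac{w_k}{w_m}.
\]
For $m=0$ this is the quantity that governs the hole probability in Nishry's work \cite{N}.

\begin{theorem}\label{thm:large}
Let $r\ge2$, and let $m\ge0$ be an integer with $x=|m-r^2|\ge r$. Let $\pm$ be the sign of $m-r^2$. Then, with an absolute constant $C$,
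\[
e^{-S-Cx}\le\P[n(r)=m]\le P_\pm(r,x)\le e^{-S+Cx\log(2x/r)}.
\]
\end{theorem}

\begin{remark}
The constant $e$ in Theorem~\ref{thm:planar} is optimal. The first factor there equals $\prod_{k<m}w_m/w_k$. If $m/r^2$ tends to a point of $(1,e)$, a positive proportion of these ratios exceed $e^{cm}$. By Theorem~\ref{thm:large} the formula is then too large by a factor $e^{c'm^2}$. Below the threshold we obtain only logarithmic asymptotics, and we have no closed form for $I$.
\end{remark}

\subsection{Basic notions and known facts}
The letters $C,c$ denote positive constants that may change from line to line.
\begin{itemize}
\item The $m$-point correlation function of the zeros of a GAF $\f$ with covariance kernel $K$ is
\begin{equation}\label{eq:rice}
\rho_m(z_1,\dots,z_m)=\frac{\E\big[\prod_i|\f'(z_i)|^2\ \big|\ \f(z_1)=\dots=\f(z_m)=0\big]}{\pi^m\det(K(z_i,z_j))},
\end{equation}
provided that the determinant is nonzero at distinct points \cite[\S3.4]{HKPV}. Its integral over $(r\D)^m$ is $m!\,\E\binom{n(r)}m$.
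\item For $\f_1$, Peres and Vir\'ag \cite{PV} proved that
\begin{equation}\label{eq:PV}
\E\binom{n(r)}m=\frac{r^{m(m+1)}}{\prod_{k=1}^m(1-r^{2k})}.
\end{equation}
\item For $\g$ we have $\E n(r)=r^2$, and by \cite{FH} (see also \cite{NS}),
\begin{equation}\label{eq:var}
\Var n(r)\sim c_*r,\qquad c_*=\frac{\zeta(3/2)}{4\sqrt\pi}.
\end{equation}
\item Let $\mu\in\C$, $\sigma>0$, $0<s<1$ and $0\le d_k\le d$. Rearrangement and the exponential Markov inequality give, respectively,
\begin{gather}
\E|\mu+\sigma a_0|^{-2s}\le\Gamma(1-s)\,\sigma^{-2s},\label{eq:neg}\\
\P\Big[\sum d_k|a_k|^2>y\Big]\le\exp\Big(\frac{\sum d_k-y/2}{d}\Big).\label{eq:chi}
\end{gather}
\item For centered jointly Gaussian real variables $Y_i$, one has $\P[|Y_i|\le y_i\text{ for all }i]\ge\prod_i\P[|Y_i|\le y_i]$. This is the Khatri--\v Sid\'ak inequality \cite{Si}.
\end{itemize}

\section{Overcrowding problems}\label{sec:over}

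Write $\mathcal B_m=\E\binom{n(r)}m$. Since $\binom nm-(m+1)\binom n{m+1}=\binom nm(m+1-n)\le\mathbf 1_{n=m}$, we have
\begin{equation}\label{eq:bonf}
\mathcal B_m-(m+1)\mathcal B_{m+1}\le\P[n(r)=m]\le\P[n(r)\ge m]\le\mathcal B_m.
\end{equation}
So it will be enough to find the asymptotics of $\mathcal B_m$. After a dilation, the coefficients of either model with index near $m$ have almost equal variances. This is the reason for comparing with $\f_1$.

\subsection{The determinantal case}
Let $\Delta$ denote the Vandermonde product. Let $u=(u_1,\dots,u_m)$ have the law $\nu$ on $\D^m$ with density $\pi^{-m}|\Delta(u)|^2$. Write $p_k=\sum_iu_i^k$, and let $s_\lambda$ be the Schur polynomials, indexed by partitions with at most $m$ parts. For $0\le t<1$ put
\begin{gather*}
H(t)=\prod_{i,j}\frac1{1-tu_i\bar u_j}=\exp\sum_{k\ge1}\frac{t^k|p_k|^2}k=\sum_\lambda t^{|\lambda|}|s_\lambda(u)|^2,\\
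Q(t)=\frac1{m!}\E\prod_i|\f_1(\sqrt t\,u_i)|^2=\frac1{m!}\per\Big(\frac1{1-tu_i\bar u_j}\Big).
\end{gather*}
These identities are Cauchy's and Wick's. Here $\E$ is taken with $u$ fixed, and $\E_\nu$ will be the average over $u$. Wick's formula also gives
\begin{equation}\label{eq:Q1}
\frac1{m!}\E\Big|\prod_i\f_1(\sqrt t\,u_i)-\f_1(0)^m\Big|^2=Q(t)-1,
\end{equation}
so $Q\ge1$.

Now let $\f(z)=\sum a_k\sqrt{b_k}\,z^k$ be analytic in $\D$, with all $b_k>0$. Let $N$ count its zeros in $\{|z|<\sqrt q\}$, where $0<q<1$. Put
\[
z_i=\sqrt q\,u_i,\qquad B(z)=\prod_i\frac{z-z_i}{1-\bar z_iz}.
\]
Let $\f^\circ$ be $\f$ conditioned to vanish at every $z_i$. As in \cite{PV}, we divide by the Blaschke product and set $h=\f^\circ/B$. Define
\[
Q_b=\frac1{m!}\E\prod_i|h(z_i)|^2,\qquad \omega_\lambda=\prod_{i=1}^m\frac{b_{m-i+\lambda_i}}{b_{m-i}},\qquad H_b=\sum_\lambda\omega_\lambda\,q^{|\lambda|}|s_\lambda(u)|^2.
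\]
The numerator in \eqref{eq:rice} is $m!\,Q_b\prod_i|B'(z_i)|^2=m!\,Q_b|\Delta(z)|^4H(q)^2$. By the Cauchy--Binet formula, the determinant is $|\Delta(z)|^2H_b\prod_{k<m}b_k$. Therefore
\begin{equation}\label{eq:exact}
\E\binom Nm=\frac{q^{m(m+1)/2}}{\prod_{k<m}b_k}\ \E_\nu\Big[\frac{H(q)^2}{H_b}\,Q_b\Big].
\end{equation}
If all $b_k=1$, then $h$ has the law of $\f_1$. This is because multiplication by $B$ maps the Hardy space isometrically onto its subspace of functions vanishing at the $z_i$. So \eqref{eq:PV} says that
\begin{equation}\label{eq:HQ}
\E_\nu[H(t)Q(t)]=\prod_{k=1}^m(1-t^k)^{-1}.
\end{equation}

\begin{lemma}\label{lem:nu}
The laws $\nu$ for different $m$ can be coupled with i.i.d.\ standard complex Gaussians $\xi_k$ so that, almost surely, $p_k\to\sqrt k\,\xi_k$ for every $k$ and $\sup_{m,k}|p_k|/k^2<\infty$. For each $t<1$, the variables $H(t)Q(t)$ are uniformly integrable, and $Q(t)\to1$ in probability.
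\end{lemma}

\begin{proof}
The first part is the argument of Diaconis and Shahshahani \cite{DS}. Monomials are orthogonal on $\D$, so
\[
\E_\nu[s_\lambda\bar s_\mu]=\mathbf 1_{\lambda=\mu}\prod_i\frac{m-i+1}{m-i+1+\lambda_i}\longrightarrow\mathbf 1_{\lambda=\mu}.
\]
Thus the joint moments of the $p_k$ converge to the Hall inner products of power sums, which are the joint moments of the $\sqrt k\,\xi_k$. Also $p_k$ is a signed sum of at most $k$ Schur polynomials, so $\E_\nu|p_k|^2\le k$. Hence $(p_k/k^2)_k$ converges in law in $\ell^2$, and Skorokhod's theorem gives the coupling.

It follows that $H(t)\to H_\infty(t):=\exp\sum_kt^k|\xi_k|^2$ almost surely. Since $Q\ge1$, dominated convergence gives $\E_\nu(H_\infty-HQ)_+\to0$. By \eqref{eq:HQ}, the mean of $HQ$ tends to $\prod_k(1-t^k)^{-1}$, which is the mean of $H_\infty$. So $HQ\to H_\infty$ in $L^1$, and both remaining claims follow.
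\end{proof}

\subsection{Comparison with the determinantal case}

\begin{proposition}\label{prop}
Let $b_k$ and $q$ depend on $m$, with $b_m=1$ and $q\to q_*\in[0,1)$ as $m\to\infty$ along some sequence. Suppose that there are constants $\alpha\in\R$, $\kappa\ge0$, $\sigma>1$ and $t_0\in(q_*,1)$, with $\sigma q_*<1$, such that the following hold for large $m$.
\begin{enumerate}
\item[(a)] $m(b_{m+j}-1)\to\alpha j-\kappa j^2/2$ for each fixed $j\in\Z$.
\item[(b)] For each $\eps>0$, $b_{m+j}\le1+(C_\eps+\eps j^2)/m$ for all $j\ge-m$.
\item[(c)] $|1/b_{m+j}-1|\le C\sigma^{|j|}/m$ for $|j|\le m$.
\item[(d)] $\omega_\lambda\le\sigma^{|\lambda|}$ for all $\lambda$, and $H(q)^2/H_b\le H(t_0)$ for all $u$.
\end{enumerate}
Then
\[
\E\binom Nm\sim\frac{q^{m(m+1)/2}}{\prod_{k<m}b_k}\ \prod_{k=1}^\infty\frac1{1+(\kappa k-1)q_*^k}.
\]
\end{proposition}

\begin{proof}
We use the coupling of Lemma~\ref{lem:nu} to pass to the limit in \eqref{eq:exact}. For $\sigma q_*<t<1$, conditions (a) and (d) give
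\[
|H_b-H(q)|\le H(t)\sup_\lambda|\omega_\lambda-1|(q/t)^{|\lambda|}\to0 .
\]
Thus $H(q)^2/H_b\to H_\infty(q_*)$ almost surely. It remains to deal with $Q_b$.

\medskip\noindent\textbf{The Blaschke product.} For $\sqrt q<|z|<1/\sqrt q$,
\[
z^{-m}B(z)=\exp\sum_{k\ge1}\frac{q^{k/2}}k\big(\bar p_kz^k-p_kz^{-k}\big)=:\sum_j\beta_jz^j.
\]
At $z=e^{i\theta}$ this equals $e^{i\vartheta(\theta)}$, where $\vartheta'(\theta)=\sum_kq^{k/2}(\bar p_ke^{ik\theta}+p_ke^{-ik\theta})$. By Parseval's identity,
\begin{equation}\label{eq:beta}
\sum|\beta_j|^2=1,\qquad\sum j|\beta_j|^2=0,\qquad\tfrac12\sum j^2|\beta_j|^2=\sum q^k|p_k|^2\to\Xi:=\sum kq_*^k|\xi_k|^2.
\end{equation}
Fix $\tau\in(q_*,1/\sigma)$. Almost surely, $z^{-m}B$ converges uniformly on the annulus $\tau^{1/2}\le|z|\le\tau^{-1/2}$. So each $\beta_j$ converges, and $\beta_j=O(\tau^{|j|/2})$ uniformly in large $m$. Implied constants in this proof may be random.

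\medskip\noindent\textbf{Reduction to $h(0)$.} Subscripts on functions will denote Taylor coefficients. Let $y$ be a polynomial. Integrate $\f^\circ(z)\overline{(By)(1/\bar z)}$ over a circle of radius between $\sqrt q$ and $1$, and use $\overline{B(1/\bar z)}=1/B(z)$. This gives $\sum_lh_l\bar y_l=\sum_k\f^\circ_k\overline{(By)_k}$. Conditioning reduces variance, so
\begin{equation}\label{eq:cov}
\E\Big|\sum_lh_l\bar y_l\Big|^2\le\sum_kb_k|(By)_k|^2\le\sum_l\Big(1+\frac{C_\eps+2\eps\|\vartheta'\|_\infty^2+2\eps l^2}m\Big)|y_l|^2.
\end{equation}
The second step uses (b) and Parseval's identity for the derivative of $e^{i\vartheta(\theta)}y(e^{i\theta})$.

Fix $t_1\in(t_0,1)$, and take $m$ so large that $q\le t_0$. By Cauchy--Schwarz,
\[
\|\vartheta'\|_\infty^2\le C_1\sum_k(t_1^k-t_0^k)\frac{|p_k|^2}k=C_1\log\frac{H(t_1)}{H(t_0)},
\]
where $C_1$ depends only on $t_0$ and $t_1$. Take $\eps=1/(2C_1)$ and $\Theta=1+(C_\eps+2\eps\|\vartheta'\|_\infty^2)/m$. Then $\Theta^m\le e^{C_\eps}H(t_1)/H(t_0)$. For large $m$, the right side of \eqref{eq:cov} is at most $\Theta\sum_l(t_1/q)^l|y_l|^2$. So the covariance matrix of $(h(0),h(z_1),\dots,h(z_m))$ is dominated by that of
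\[
\sqrt\Theta\,\big(\f_1(0),\f_1(\sqrt{t_1}u_1),\dots,\f_1(\sqrt{t_1}u_m)\big).
\]

If $R$ is a holomorphic polynomial and $Y$ is a centered complex Gaussian vector, then $\E|R(Y)|^2$ increases with the covariance of $Y$. Indeed, $\E[R(Y+Y')\mid Y]=R(Y)$ when $Y'$ is an independent centered complex Gaussian vector. With \eqref{eq:Q1}, this yields
\[
Q_b\le\Theta^mQ(t_1),\qquad\frac1{m!}\E\Big|\prod_ih(z_i)-h(0)^m\Big|^2\le\Theta^m(Q(t_1)-1).
\]
By the first bound and (d), the integrand in \eqref{eq:exact} is at most $e^{C_\eps}H(t_1)Q(t_1)$, and so it is uniformly integrable. By the second, $\sqrt{Q_b}-v^{m/2}\to0$ in probability, where $v=\E|h(0)|^2$. We now show that $m(v-1)\to-\kappa\Xi$ almost surely.

\medskip\noindent\textbf{Upper Bound.} Taking $y=1$ in \eqref{eq:cov} gives $m(v-1)\le\sum_jm(b_{m+j}-1)|\beta_j|^2$. By (b) we may use the reverse Fatou lemma. Then (a) and \eqref{eq:beta} give $\limsup m(v-1)\le-\kappa\Xi$.

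\medskip\noindent\textbf{Lower Bound.} Let $D(z)=\prod_i(1-\bar z_iz)=\exp(-\sum_kq^{k/2}\bar p_kz^k/k)$. Let $U$ be the Taylor polynomial of $1/D$ of degree $m$, and put $\phi=BDU$. Then $\phi$ is a polynomial of degree at most $2m$, it vanishes at each $z_i$, and $(\phi/B)(0)=1$. Let $\|\phi\|^2=\sum_k|\phi_k|^2/b_k$. We can expand $\f^\circ$ in an orthonormal basis of its reproducing kernel space that starts with $\phi/\|\phi\|$. Hence $v\ge\|\phi\|^{-2}$.

Both $D$ and $1/D$ stay bounded on a disk of radius greater than $\tau^{-1/2}$. So $DU=1+O(\gamma^m)$ on $\{|z|\le\tau^{-1/2}\}$, for some $\gamma\in(\tau,1)$. Cauchy's estimates on the annulus give $\phi_{m+j}=\beta_j+O(\gamma^m\tau^{|j|/2})$. By (c) and $\sigma\tau<1$,
\[
m(\|\phi\|^2-1)=\sum_{|j|\le m}m\Big(\frac1{b_{m+j}}-1\Big)|\beta_j|^2+O(m\gamma^m).
\]
The right side tends to $\kappa\Xi$, by (a), (c), \eqref{eq:beta} and dominated convergence.

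\medskip
Thus $Q_b\to e^{-\kappa\Xi}$ in probability. The expectation in \eqref{eq:exact} therefore tends to the mean of $\exp\sum_k(1-\kappa k)q_*^k|\xi_k|^2$, which is the stated product.
\end{proof}

The following observation helps to check (d). The set $\{m-i+\lambda_i\}$ is obtained from $\{0,\dots,m-1\}$ by removing a set $A_-$ and adding a set $A_+\subset[m,\infty)$ of the same size. Hence
\begin{equation}\label{eq:frob}
\omega_\lambda=\frac{\prod_{k\in A_+}b_k}{\prod_{k\in A_-}b_k},\qquad|\lambda|=\sum_{k\in A_+\cup A_-}|k-m|.
\end{equation}

\subsection{Overcrowding -- The planar case}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Put $q=r^2/m$. Passing to subsequences, we may assume that $q\to q_*\le1/(e+\eps)$. Take $b_k=m^{k-m}m!/k!$, so that $\f(z)$ is a multiple of $\g(\sqrt m\,z)$ and $N=n(r)$. For $j\ge0$,
\[
b_{m+j}=\prod_{i=1}^j(1+i/m)^{-1},\qquad b_{m-j}=\prod_{i=0}^{j-1}(1-i/m).
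\]
So (a) holds with $\kappa=1$, and $0\le1-b_{m+j}\le j^2/m$ for all $j\ge-m$. In particular (b) holds.

Next, $1/b_{m+j}\le e^{|j|}$ for $|j|\le m$. This is clear for $j\ge0$. For $j<0$ it holds because $-\log b_k$ is convex in $k$, vanishes at $m$, and is at most $m$ at $0$. This gives (c) for any $\sigma\in(e,e+\eps)$, and \eqref{eq:frob} gives $\omega_\lambda\le e^{|\lambda|}$. Finally, $H_b\ge1$ and $H(q)^2\le H(2q)\le H(3/4)$, which completes (d).

Now
\[
\frac{q^{m(m+1)/2}}{\prod_{k<m}b_k}=\prod_{k<m}\frac{r^{2(m-k)}k!}{m!}=\frac{r^{m(m+1)}}{1^12^2\cdots m^m}.
\]
So Proposition~\ref{prop} shows that $\mathcal B_m$ has the stated asymptotics, uniformly in $r$. In particular $\mathcal B_{m+1}/\mathcal B_m\le Ce^{-m}$, and \eqref{eq:bonf} finishes the proof.
\end{proof}

\subsection{Overcrowding -- The hyperbolic case}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
We have $c_k/c_{k-1}=1+(L-1)/k$. Put $s=\max(1,c_m/c_{m-1})$, $b_k=s^{m-k}c_k/c_m$ and $q=sr^2$. Then $N=n(r)$, $q_*=r^2$, and (a) holds with $\kappa=0$. Moreover,
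\[
|\log b_{m+j}|\le C|j|/m\quad(j\ge-m/2),\qquad|\log b_{m+j}|\le C\log m\quad(j<-m/2).
\]
This gives (c) for every $\sigma>1$. By \eqref{eq:frob} it also gives $|\log\omega_\lambda|\le\eta|\lambda|$, where $\eta=C(\log m)/m$. Hence
\[
H(q)^2/H_b\le H(q)^2/H(qe^{-\eta})\le H(qe^\eta),
\]
and (d) follows.

If $L\ge1$, then $c_k$ is log-concave and all $b_k\le1$. If $L<1$, then $b_{m+j}\le1+C|j|/m$ for $j\ge-m/2$, while $b_{m+j}\le Cm^{1-L}=o(j^2/m)$ for $j<-m/2$. So (b) holds in both cases.

The prefactor in Proposition~\ref{prop} is
\[
r^{m(m+1)}\prod_{k<m}\frac{c_m}{c_k}=r^{m(m+1)}\prod_{k=1}^m\Big(\frac{c_k}{c_{k-1}}\Big)^k.
\]
So $\mathcal B_m$ has the stated asymptotics, $\mathcal B_{m+1}/\mathcal B_m\le Cr^{2m}$, and we conclude by \eqref{eq:bonf}.
\end{proof}

\section{Moderate and large deviations for zeros of the planar GAF}\label{sec:dev}

Put $T=2\pi r$ and $u_k=(k-r^2)/r$. We describe $\g$ on the circle of radius $r$ by the stationary process
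\[
X(t)=\sum_{k\ge0}a_k\sqrt{w_k}\,e^{iu_kt}=e^{-r^2/2-irt}\,\g(re^{it/r}),
\]
which is an entire function of $t$. Let $\Lambda(r)=\frac1T\int_0^T\log|X(t)|\,dt$. Jensen's formula becomes
\begin{equation}\label{eq:jensen}
\Lambda(R)-\Lambda(r)=\int_r^R\big(n(\rho)-\rho^2\big)\frac{d\rho}\rho.
\end{equation}
For any $N$, the covariance matrix $\Sigma_N$ of $(X(jT/N))_{j=1}^N$ is circulant up to conjugation by a diagonal unitary matrix. Its eigenvalues are
\begin{equation}\label{eq:circ}
N\sum_{k\equiv l\ (\mathrm{mod}\ N)}w_k,\qquad l=1,\dots,N.
\end{equation}
We also have $\max_kw_k(r)\le C/r$ and $w_k(r)e^{su_k}=\exp\big(r^2(e^{s/r}-1-s/r)\big)\,w_k(re^{s/(2r)})$. Taking $s=\pm5$ gives
\begin{equation}\label{eq:wk}
w_k\le Cr^{-1}e^{-5|u_k|}\qquad(r\ge1).
\end{equation}

\subsection{Deviations larger than the perimeter}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Since $w_{k+1}/w_k=r^2/(k+1)$, the set $J=\{k:w_k\ge w_m\}$ is an interval, and it contains all integers between $m$ and $r^2$. Let $N=|J|$. We claim that, for all $k$,
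\begin{equation}\label{eq:window}
\log\frac{w_k}{w_m}\le\frac{2x^2}{r^2},\qquad\min\Big(1,\frac{w_k}{w_m}\Big)\le\exp\Big(3-\frac{|k-r^2|}{2x}\Big).
\end{equation}
The largest value of $\log(w_k/w_m)$ is at most $(x+1)\log(1+x/r^2)$ if $m>r^2$. It is at most $\int_m^{r^2}\log(r^2/y)\,dy\le x^2/r^2$ if $m<r^2$. This proves the first bound. For the second, we may assume that $|k-r^2|\ge6x$. Suppose that $x\le r^2$. Then each step outward from an integer at distance at least $x$ from $r^2$ multiplies $w$ by at most $e^{-x/(2r^2)}$. So
\[
\log\frac{w_k}{w_m}\le\frac{2x^2}{r^2}-(|k-r^2|-2x)\frac x{2r^2}\le-\frac{|k-r^2|-6x}{2x}.
\]
If $x>r^2$, then $k\ge m$ and $w_k\le2^{m-k}w_m$, which is enough. From \eqref{eq:window} we get
\[
x\le N\le13x,\qquad S\le2Nx^2/r^2.
\]

\noindent\textbf{Upper Bound.} Take $R=\sqrt m$ in \eqref{eq:jensen}. Suppose that $\pm(n(r)-r^2)\ge x$. Since $n$ is monotone, for either sign we have $\int_r^Rn(\rho)\,d\rho/\rho\ge m\log(R/r)$. Also $e^{2\Lambda(R)}\le\sum_kw_k(R)|a_k|^2$, by concavity of the logarithm. Together these give
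\[
e^{2\Lambda(r)}\le w_mY,\qquad Y=\sum_kb_k|a_k|^2,\quad b_k=\frac{m^{k-m}m!}{k!}\le1.
\]
For $m=0$ the same holds with $Y=|a_0|^2$. We have $\sum b_k\le\max(1,3\sqrt m)\le5x$. So \eqref{eq:chi} gives $\P[Y>y]\le e^{-S}$, where $y=2S+10x\le14Nx^2/r^2$.

To bound $\P[e^{2\Lambda(r)}\le w_my]$ we use negative moments at equally spaced points, as in \cite{BNPS}, with exactly $N$ points. Let $0<s<1$. Apply Jensen's inequality to the average over rotations of these points. Then apply \eqref{eq:neg} to each value, conditionally on the earlier ones. This gives
\[
\E e^{-2sN\Lambda(r)}\le\E\prod_{j=1}^N|X(jT/N)|^{-2s}\le\Gamma(1-s)^N(\det\Sigma_N)^{-s}.
\]
The interval $J$ meets each residue class modulo $N$ once. So $\det\Sigma_N\ge(Nw_m)^Ne^S$ by \eqref{eq:circ}. Choose $1-s=r^2/(2x^2)$, so that $(1-s)S\le N$ and $\Gamma(1-s)\le2x^2/r^2$. By Markov's inequality,
\[
\P[e^{2\Lambda(r)}\le w_my]\le\Gamma(1-s)^N(y/N)^{sN}e^{-sS}\le(28e\,x^4/r^4)^Ne^{-S}.
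\]
This proves the upper bound.

\medskip\noindent\textbf{Lower Bound.} As in \cite{K06}, we make the $m$th term dominate. Replace each variance $w_k$ by $\min(w_k,w_m)$. A comparison of densities shows that the original law of the coefficients is at least $e^{-S}$ times the new one. So it suffices to show that, under the new law, the $m$th term dominates with probability at least $e^{-Cx}$.

Let $d=\lceil x\rceil$. For $j\in\Z$, let $X_j$ be the sum of the terms of $X/\sqrt{w_m}$ with $jd\le k-m<(j+1)d$ and $k\ne m$. By \eqref{eq:window}, $X_j(t)$ has variance at most $v_j=Cxe^{-|j|/2}$. By Bernstein's inequality, $\sup|X_j|$ is at most twice the maximum of $|X_j|$ over $7d$ equally spaced points. Require, for every $j$, that the real and imaginary parts of $X_j$ at these points be at most $\sqrt{v_j(1+|j|)}$ in absolute value. By the Khatri--\v Sid\'ak inequality, this has probability at least
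\[
\prod_{j\in\Z}\big(1-e^{-1-|j|}\big)^{14d}\ge e^{-Cx}.
\]
It implies that $\sum_j\sup|X_j|\le C'\sqrt x$. The independent event $|a_m|>C'\sqrt x$ has probability $e^{-C'^2x}$. When both occur, Rouch\'e's theorem gives $n(r)=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JLM} for $r\ll x\ll r^2$]
We may assume that $m=r^2\pm x$ is an integer. Only indices with $|k-r^2|\le6x$ contribute to $S$. For these, uniformly,
\[
\log\frac{w_k}{w_m}=\frac{x^2-(k-r^2)^2+o(x^2)}{2r^2}.
\]
Hence $S\sim\frac1{2r^2}\int_{-x}^x(x^2-y^2)\,dy=\frac{2x^3}{3r^2}$. Since $x\log(2x/r)\ll x^3/r^2$, Theorem~\ref{thm:large} gives the claim.
\end{proof}

\subsection{Deviations smaller than the perimeter}
By the argument principle, $2\pi(n(r)-r^2)$ is the increment of $\arg X$ over $[0,T]$. We shall approximate the curve $X$ by polygons, and then smooth the result. This needs two lemmas.

For a random variable $Y$, write $\Psi(Y)=\log\E e^{Y-\E Y}\ge0$. H\"older's inequality gives
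\begin{equation}\label{eq:holder}
\Psi\Big(\sum Y_j\Big)\le\sum\theta_j\Psi(Y_j/\theta_j)\qquad\text{if }\theta_j>0,\ \sum\theta_j\le1.
\end{equation}
The first lemma is a decoupling inequality of the kind found in \cite{KLS}. It is a continuous form of the Brascamp--Lieb inequality, and we include a stochastic proof (compare \cite{Le}).

\begin{lemma}\label{lem:dec}
Let $v_k\in\C^d$ satisfy $\sum_kv_kv_k^*=\mathrm{Id}$ and $|v_k|^2\le p/T$. Put $V(t)=\sum_ka_kv_ke^{iu_kt}$. For every Borel function $\phi:\C^d\to\R$ that is bounded below,
\[
\log\E\exp\int_0^T\phi(V(t))\,dt\le\frac Tp\log\E e^{p\phi(V(0))}.
\]
\end{lemma}

\begin{proof}
By monotone and bounded convergence, we may take $\phi\in C_c^\infty$. Let $a_k(s)$ be independent complex Brownian motions with $a_k(1)=a_k$, and define $V_s(t)$ from them. For each $t$, $V_s(t)$ is a Brownian motion whose real coordinates have variance $s/2$. Put
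\[
F(s,v)=\frac1p\log\E e^{p\phi(v+V_{1-s}(0))},\qquad Z_s=\int_0^TF(s,V_s(t))\,dt,\qquad G_s=\int_0^T|\nabla F(s,V_s(t))|^2\,dt.
\]
By It\^o's formula, $Z_s$ has drift $-pG_s/4$. The functions $e^{iu_kt}$ are orthogonal on $[0,T]$. So, by Bessel's inequality, the quadratic variation of $Z_s$ grows at rate at most $pG_s/2$. Thus $e^{Z_s}$ is a supermartingale, and $\E e^{Z_1}\le e^{Z_0}$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $F$ be a smooth function of a standard Gaussian vector in $\R^n$, with $|\nabla F|\le A$ and $\|\nabla^2F\|_{\mathrm{op}}\le B$. Then $|\Psi(\lambda F)-\frac12\lambda^2\Var F|\le2A^2B|\lambda|^3$.
\end{lemma}

\begin{proof}
Assume that $\E F=0$. We use the Gaussian covariance identity, in the manner of \cite{NV}. It says that $\E[F\chi(F)]=\E[\Gamma\chi'(F)]$, where
\[
\Gamma(y)=\int_0^1\E\big[\nabla F(y)\cdot\nabla F(sy+\sqrt{1-s^2}\,y')\big]\,ds
\]
and $y'$ is an independent standard Gaussian vector. So $\E\Gamma=\Var F$ and $\frac d{d\lambda}\Psi(\lambda F)=\lambda\E_\lambda\Gamma$, where $\E_\lambda$ is the mean under the law tilted by $e^{\lambda F}$. The function $\Gamma$ is $2AB$-Lipschitz. Jensen's inequality and Gaussian concentration give, for real $\theta$,
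\[
\theta(\E_\lambda\Gamma-\E\Gamma)\le\Psi(\lambda F+\theta\Gamma)\le\tfrac12(|\lambda|A+2|\theta|AB)^2.
\]
Taking $\theta=\pm\lambda/(2B)$ gives $|\E_\lambda\Gamma-\E\Gamma|\le4A^2B|\lambda|$. Now integrate in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JLM} for $\sqrt r\ll x\ll r$]
Put $W=n(r)-r^2$. We shall show that
\begin{equation}\label{eq:mgf}
\Psi(\lambda W)\sim\tfrac12c_*\lambda^2r\qquad\text{whenever }\lambda\to0\text{ and }r\to\infty.
\end{equation}
Taking $\lambda$ to be fixed multiples of $x/r$, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} then gives $-\log P_\pm(r,x)\sim x^2/(2c_*r)$, as required.

\medskip\noindent\textbf{Decoupling.} Consider the vector
\[
\Big(X(t),\ \frac{X(t+h)-X(t)}{ih},\ \frac{X(t+2h)-2X(t+h)+X(t)}{(ih)^2}\Big).
\]
It is obtained by multiplying the $k$th term of $X$ by $(1,\psi_k,\psi_k^2)$, where $\psi_k=(e^{iu_kh}-1)/(ih)$ and $|\psi_k|\le|u_k|$. Let $h\to0$ and $r\to\infty$. By the central limit theorem and \eqref{eq:wk}, its covariance matrix tends to the Gram matrix of $1,u,u^2$ under the standard normal law. So this matrix lies between $c\,\mathrm{Id}$ and $C\,\mathrm{Id}$ for $h\le h_0$ and $r\ge r_0$, which we assume from now on. Also, for complex $|z|\le2$, the variance of $X(t+z)$ lies in $[1,C]$.

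After normalizing, \eqref{eq:wk} lets us apply Lemma~\ref{lem:dec} with an absolute constant $p\ge1$. Thus, if $\varphi(t)$ is a fixed function, bounded below, of $(X(t),X(t+h),X(t+2h))$ or of $X(t+z)$, then
\begin{gather}
\log\E\exp\int_0^T\varphi\,dt\le\frac Tp\log\E e^{p\varphi(0)},\label{eq:dec1}\\
\Psi\Big(\int_0^T\varphi\,dt\Big)\le CT\,\E\varphi(0)^2\quad\text{if }|\varphi|\le1.\label{eq:dec2}
\end{gather}
The second inequality is the first one applied to $\varphi-\E\varphi$. The covariance bound also shows that $X(t)$ has a uniformly bounded density given the two differences. We decrease $h_0$ so that $\log(1/h_0)\ge3p$.

\medskip\noindent\textbf{Polygons.} Let $\alpha_h(t)\in(-\pi,\pi]$ be the argument of $X(t+h)/X(t)$. Let $\Delta_h(t)$ be the increment of $\arg X$ over $[t,t+h]$. Both are $T$-periodic. We compare
\[
W=\frac1{2\pi h}\int_0^T\Delta_h\,dt\qquad\text{with}\qquad W_h:=\frac1{2\pi h}\int_0^T\alpha_h\,dt.
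\]
We have $W_h-W_{2h}=\frac1{2h}\int_0^TD_h\,dt$, where $2\pi D_h(t)=\alpha_h(t)+\alpha_h(t+h)-\alpha_{2h}(t)$. The integer $D_h(t)\in\{0,\pm1\}$ vanishes unless $0$ lies in the triangle with vertices $X(t),X(t+h),X(t+2h)$. The area of this triangle is at most the product of the moduli of the first and second differences. Conditioning on these gives $\P[D_h(t)\ne0]\le Ch^3$. By \eqref{eq:dec2},
\begin{equation}\label{eq:step}
\Psi(\lambda(W_h-W_{2h}))\le C\lambda^2hT\qquad(|\lambda|\le h).
\end{equation}

\noindent\textbf{The finest scale.} We have $W-W_h=\frac1h\int_0^TE_h\,dt$, where $E_h=(\Delta_h-\alpha_h)/2\pi$. Fix $t$, and let $M=\max_{|z|\le1}|X(t+z)|$. Let $G$ be the event that the chord from $X(t)$ to $X(t+h)$ passes within $h^{3/2}$ of $0$. Conditioning on the first difference gives $\P[G]\le Ch^{5/2}$. By Cauchy's estimate, on $[t,t+h]$ the curve stays within $h^2M$ of its linear interpolation. So $E_h(t)=0$ unless $G$ occurs or $M>h^{-1/2}$.

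To bound the size of $E_h(t)$, let $\omega=X(t)/|X(t)|$. The entire function $\frac12\big(\bar\omega X(t+z)+\omega\overline{X(t+\bar z)}\big)$ equals $|X(t)|$ at $0$, and is bounded by $M$ on $\D$. By Jensen's formula, the number $\ell$ of its zeros in $[0,h]$ is at most $\log(M/|X(t)|)/\log(1/h)$. Between these zeros the curve stays in a half-plane. So $|\Delta_h(t)|\le\pi(\ell+1)$ and $|E_h(t)|\le1+\ell/2$. Combining these facts,
\begin{align*}
|E_h(t)|&\le3\cdot\mathbf 1_G+3\cdot\mathbf 1_{\sqrt hM>1}+\log_+(\sqrt hM)+\frac{\log_+(h^2/|X(t)|)}{\log(1/h)}\\
&\le3\cdot\mathbf 1_G+3\int_0^{2\pi}\big(6\sqrt h\,|X(t+2e^{i\theta})|-1\big)_+\frac{d\theta}{2\pi}+\frac1{3p}\log_+\frac{h^2}{|X(t)|}.
\end{align*}
In the second line we used $3+\log y\le3(2y-1)$ for $y\ge1$, convexity, and the Poisson bound $M\le3\int_0^{2\pi}|X(t+2e^{i\theta})|\,d\theta/2\pi$.

Separate the three terms by H\"older's inequality, use Jensen's inequality in $\theta$, and apply \eqref{eq:dec1}. The expectations that arise are
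\[
\E e^{9p\mathbf 1_G},\qquad\E\exp\Big(9p\big(6\sqrt h\,|X(2e^{i\theta})|-1\big)_+\Big),\qquad\E\max\Big(1,\frac{h^2}{|X(0)|}\Big).
\]
Each is $1+O(h^{5/2})$. Hence $\log\E e^{h|W-W_h|}\le Ch^{5/2}T$. Since $\Psi(Y)\le2\log\E e^{|Y|}$, Jensen's inequality gives
\begin{equation}\label{eq:last}
\Psi(\lambda(W-W_h))\le C|\lambda|h^{3/2}T\qquad(|\lambda|\le h).
\end{equation}

\noindent\textbf{Summing over scales.} Fix $h_1\le h_0$ and put $h_j=2^{1-j}h_1$. For small $\lambda\neq0$, choose $n$ with $|\lambda|^{3/4}\le h_n<2|\lambda|^{3/4}$. In \eqref{eq:holder}, give weight $\frac12$ to $W-W_{h_n}$, and weight $1/(2j^2)$ to $W_{h_j}-W_{h_{j-1}}$ for $2\le j\le n$. Since $n=O(\log(1/|\lambda|))$, we have $2n^2|\lambda|\le h_n$ for small $\lambda$. So \eqref{eq:step} and \eqref{eq:last} apply, and for $|\lambda|\le\lambda_0(h_1)$,
\[
\Psi(\lambda(W-W_{h_1}))\le C|\lambda|^{17/8}T+C\lambda^2T\sum_jj^2h_j\le Ch_1\lambda^2T.
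\]

\noindent\textbf{Smoothing.} Let $0<\eps<1$, and choose $h_1$ small in terms of $\eps$. The density of $(X(0),X(h_1))$ is bounded by an integrable function that does not depend on $r$. So $\alpha_{h_1}(0)/(2\pi h_1)$ can be approximated in $L^2$, uniformly in $r$, by $\phi(X(0),X(h_1))$ with $\phi\in C_c^\infty(\C^2)$. Put $F=\int_0^T\phi(X(t),X(t+h_1))\,dt$. By the last display, \eqref{eq:dec2} and \eqref{eq:holder}, we can choose $\phi$ so that
\[
\Psi(\lambda(W-F))\le\eps\lambda^2r\qquad\text{for }|\lambda|\le\lambda_1(\eps),\ r\ge r_0.
\]
Letting $\lambda\to0$ gives $\Var(W-F)\le2\eps r$. So $\Var F=(c_*+O(\sqrt\eps)+o(1))r$ by \eqref{eq:var}.

We have $\int_0^T|X|^2dt=T\sum w_k|a_k|^2$ and $Tw_k\le C$. Therefore $F$, as a function of the coefficients, satisfies $|\nabla F|\le C_\phi\sqrt r$ and $\|\nabla^2F\|_{\mathrm{op}}\le C_\phi$. Apply Lemma~\ref{lem:smooth} to truncations of the series and pass to the limit. This gives $\Psi(\lambda F)=\frac12\lambda^2\Var F+O_\phi(|\lambda|^3r)$. Finally, apply \eqref{eq:holder} with weights $1-\sqrt\eps$ and $\sqrt\eps$, both to $W=F+(W-F)$ and to $F=W+(F-W)$. It follows that every limit point of $\Psi(\lambda W)/(\lambda^2r)$ is $c_*/2+O(\sqrt\eps)$. Since $\eps$ is arbitrary, \eqref{eq:mgf} holds.
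\end{proof}

\subsection{Deviations comparable to the perimeter}
Here we use the monotonicity of $n(r)$ to replace it by an average over nearby radii. The next lemma compares that average with a mean of independent variables.

\begin{lemma}\label{lem:iid}
Fix $\delta,\eps,K>0$. There are $\ell>0$ and a compactly supported symmetric law on $\R$ with the following property. For all large $r$, one can couple $\g$ with $\lfloor T/\ell\rfloor$ independent samples from this law so that their average $\bar\eta$ satisfies
\[
\P\big[|\Lambda(r+\delta)-\Lambda(r)-\bar\eta|>\eps\big]\le e^{-Kr}.
\]
\end{lemma}

\begin{proof}
We make a fixed number of replacements. Since $\eps$ and $K$ are arbitrary, it is enough that each causes an error of at most $\eps$, outside an event of probability $e^{-Kr}$.

\medskip\noindent\textbf{Truncating the logarithm.} For $0<\tau<1$, let $L_\tau(z)$ be $\log|z|$ clipped to $[\log\tau,-\log\tau]$. This function is bounded and $(1/\tau)$-Lipschitz, and
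\[
\big|\log|z|-L_\tau(z)\big|\le\log_+(\tau/|z|)+\tau^2|z|^2.
\]
Let $N=\lceil2Kr/\eps\rceil$. By \eqref{eq:circ} and the local limit theorem for the Poisson law, $\Sigma_N\ge c\,\mathrm{Id}$ for large $r$, where $c=c(K,\eps)>0$. As in the proof of Theorem~\ref{thm:large}, Jensen's inequality and \eqref{eq:neg} give
\[
\E\exp\Big(\frac NT\int_0^T\log_+\frac\tau{|X|}\,dt\Big)\le\E\prod_{j=1}^N\Big(1+\frac\tau{|X(jT/N)|}\Big)\le\big(1+\tau\sqrt{\pi/c}\big)^N.
\]
For small $\tau$ this is at most $e^{N\eps/2}$, so Markov's inequality handles the first error term. The second has average $\tau^2\sum w_k|a_k|^2$, and is handled by \eqref{eq:chi} when $\tau$ is small. So we may replace $\log|\cdot|$ by $L_\tau$ at both radii. Fix $\tau$.

\medskip\noindent\textbf{Making the range of dependence finite.} Let $\gamma_0(u)=(2\pi)^{-1/4}e^{-u^2/4}$, and let $\beta>0$. Choose a real even Schwartz function $\gamma$, with compactly supported Fourier transform, that is within $\beta$ of $\gamma_0$ in both $L^2$ and $L^\infty$. Extend the sequence $a_k$ to $k\in\Z$, and set $w_k=0$ for $k<0$. For $j=0,1$ put
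\[
Y_j(t)=r^{-1/2}\sum_{k\in\Z}a_k\gamma(u_k-2j\delta)e^{iu_kt},\qquad d_{j,k}=\big|\sqrt{w_k(r+j\delta)}-r^{-1/2}\gamma(u_k-2j\delta)\big|^2.
\]
By the local limit theorem, $w_k(r+j\delta)-\gamma_0(u_k-2j\delta)^2/r$ is $o(1/r)$ uniformly in $k$, and tends to $0$ in $\ell^1$. So for large $r$ we have $\sum_kd_{j,k}\le4\beta^2$ and $\max_kd_{j,k}\le4\beta^2/r$.

Replace the truncated $\Lambda(r+j\delta)$ by $\frac1T\int_0^TL_\tau(Y_j)\,dt$. By Cauchy--Schwarz and Parseval's identity, the error is at most $\tau^{-1}(\sum_kd_{j,k}|a_k|^2)^{1/2}$. For small $\beta$, this is handled by \eqref{eq:chi}. Fix $\gamma$.

\medskip\noindent\textbf{Cutting into blocks.} The functions $C_{jj'}(t)=\int\gamma(u-2j\delta)\gamma(u-2j'\delta)e^{iut}\,du$ are supported in some interval $(-d,d)$. By Poisson summation,
\[
\E\big[Y_j(t)\overline{Y_{j'}(s)}\big]=\sum_{l\in\Z}e^{2\pi ilr^2}C_{jj'}(t-s+lT).
\]
For $s,t\in[0,T-d]$ only the term $l=0$ survives. On this interval, $(Y_0,Y_1)$ is therefore a stationary $d$-dependent process whose law does not depend on $r$. The substitution $u\mapsto2\delta-u$ shows that $e^{2i\delta t}(\bar Y_1,\bar Y_0)$ has the same law there. So for $\ell>d$ the variables
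\[
\eta_l=\frac1\ell\int_{(l-1)\ell}^{l\ell-d}\big(L_\tau(Y_1)-L_\tau(Y_0)\big)\,dt,\qquad1\le l\le\lfloor T/\ell\rfloor,
\]
are i.i.d., bounded and symmetric. Their average differs from $\frac1T\int_0^T(L_\tau(Y_1)-L_\tau(Y_0))\,dt$ by at most $C(d/\ell+\ell/r)\log(1/\tau)$. It remains to take $\ell$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JLM} for $x\asymp r$]
For $t\in\R$ define
\[
\underline I(t)=\min_\pm\liminf_{r\to\infty}\frac{-\log P_\pm(r,tr)}r,\qquad\overline I(t)=\max_\pm\limsup_{r\to\infty}\frac{-\log P_\pm(r,tr)}r.
\]
Both are nondecreasing, and both are finite by Theorem~\ref{thm:large}.

Let $R=r+\delta$. By \eqref{eq:jensen}, the quotient $(\Lambda(R)-\Lambda(r))/\log(R/r)$ lies between $n(r)-R^2$ and $n(R)-r^2$. Apply Lemma~\ref{lem:iid} with $\eps=\delta^2/2$, and note that $r\log(R/r)\to\delta$. For large $r$, outside an event of probability $e^{-Kr}$, we get
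\[
\frac{n(r)-r^2}r-4\delta\le\frac{\bar\eta}\delta\le\frac{n(R)-R^2}r+4\delta.
\]
By Cram\'er's theorem \cite[Corollary 2.2.19]{DZ}, the limit $\Phi(t)=-\lim\frac1r\log\P[\pm\bar\eta\ge\delta t]$ exists in $[0,\infty]$ and is convex in $t$. By symmetry it does not depend on the sign. Thus
\[
\min(K,\Phi(t-5\delta))\le\underline I(t),\qquad\min(K,\overline I(t))\le\Phi(t+5\delta).
\]
Given $t_1\le t_2$, choose $K>\overline I(t_2)$. Convexity of $\Phi$ gives
\begin{equation}\label{eq:mid}
\overline I\Big(\frac{t_1+t_2}2-10\delta\Big)\le\frac{\underline I(t_1)+\underline I(t_2)}2\qquad\text{for every }\delta>0.
\end{equation}
Take $t_1=t-10\delta$ and $t_2=t+40\delta$, and let $\delta\to0$. We obtain $2\overline I(t+)\le\underline I(t-)+\underline I(t+)$, and hence $\overline I(t+)\le\underline I(t-)$. So $\overline I$ and $\underline I$ are one continuous function $I$, which is convex by \eqref{eq:mid}. By monotonicity and continuity, $-\frac1r\log P_\pm(r,x)\to I(t)$ whenever $x/r\to t$.

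Finally, let $t_j$ tend to $0$ or to $\infty$. Choose $r_j\to\infty$ so fast that $\sqrt{r_j}\ll t_jr_j\ll r_j^2$ and $-\frac1{r_j}\log P_+(r_j,t_jr_j)=I(t_j)+o(t_j^2)$. The two cases of the theorem already proved give the stated asymptotics of $I(t_j)$. In particular $I(t)>0$ for small $t>0$, and therefore for all $t>0$.
\end{proof}

\end{document}
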